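# Rearrangement groups by deletion and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belk and Forrest proved that every rearrangement group acts properly on a locally finite CAT(0) cube complex, and used this action to give a criterion for type $F_\infty$. We give short proofs of both theorems, neither depending on the other. We describe the vertices of their complex as sets of maps subject to conditions on two maps at a time, which makes the link condition immediate. The finiteness theorem follows from a deletion–contraction induction that uses no cubes, links, nerves or Morse theory.

## 1. Introduction

### The theorems

A *graph* is a finite directed multigraph without isolated vertices. A *replacement system* consists of a base graph $G_0$ and a graph $R$ with two distinct, non-adjacent marked vertices $0,1$ and at least one other (*interior*) vertex. These are the "expanding" systems, the standing assumption of [BF]. Let $r\ge2$ be the number of edges of $R$.

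To *expand* an edge is to replace it by a copy of $R$, attaching $0$ and $1$ to its initial and terminal vertices. An *expansion* of a graph is the result of finitely many such steps. The *full expansions* arise by repeatedly expanding all edges at once. Isomorphisms between expansions of $G_0$ induce homeomorphisms of a limit fractal, and these form the *rearrangement group* $\mathcal G$ (see §2.1).

The *graph family* $\Gamma$ consists of the graphs, up to isomorphism, that have an expansion isomorphic to an expansion of $G_0$. A subgraph of $G$ is *collapsible* if it is a copy of $R$, possibly with $0$ and $1$ identified, that contains every edge of $G$ incident to one of its interior vertices. The system has *finite branching* if the vertex degrees in the full expansions of $G_0$ are bounded.

**Theorem A** [BF, §3]. *Every rearrangement group acts properly by isometries on a locally finite CAT(0) cube complex.*

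**Theorem B** [BF, Theorem 4.1]. *Suppose that the system has finite branching and $R$ is connected. Suppose that, for each $m$, all but finitely many graphs in $\Gamma$ have at least $m$ collapsible subgraphs. Then $\mathcal G$ has type $F_\infty$.*

We deduce Theorem B from the following form, which needs neither finite branching nor connectedness.

**Theorem B′.** *Let $n\ge1$. If all but finitely many graphs in $\Gamma$ have more than $rn$ pairwise edge-disjoint collapsible subgraphs, then $\mathcal G$ has type $F_n$.*

### Previous proofs

Following Farley [F1, F2], Belk and Forrest take as vertices certain equivalence classes of morphisms in a groupoid. They classify contractions up to equivalence, construct least upper bounds, check that cubes meet in faces, prove contractibility by a nerve argument, and compute the links. This gives Theorem A. For Theorem B they add Bestvina–Brady Morse theory, Brown's criterion, and two connectivity theorems for flag complexes.

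Later treatments are more general. Perego and Tarocchi [PT] prove a criterion like Theorem B′ for a larger class of groups, using Witzel's theory of Ore categories with Garside families [Wi]. Farley's expansion sets give another framework for finiteness properties [F3] and for CAT(0) cube complexes [F4]. The proof in [F4] checks intersections of cubes and links by hand, and imports contractibility from [F3].

These finiteness arguments all identify descending links, prove them highly connected, and transfer the result to a sublevel complex. So do the poset arguments of Brown [Br] and Farley–Hughes [FH], and Zaremsky's short proof for Thompson's group $F$ [Za].

### What is new

The contribution is the proofs, which rest on two simplifications.

1. **Vertices are sets, defined by pairwise conditions** (§2). The order is inclusion, common expansion is intersection, and a contraction adds one element. There are no equivalence classes. The cubes are faces of a single ambient cube, so they automatically meet in faces, and the links are flag by the form of the definition.
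2. **Deletion–contraction is applied to the sublevel complex itself** (§3). One induction replaces the cube complex, its contractibility, the Morse lemma, the identification of descending links and both theorems on flag complexes.

Several ingredients have precedents. Filtering a poset by rank is due to Brown [Br]. Our charts and standard atlas are analogues of Hughes's local embeddings and "zipper" [Hu], and building cubes from pairwise consistent choices goes back to Sageev [Sa]. The set $M$ in §3 plays the role of a "ground" in [BF]. Deletion arguments are standard for matching complexes, as in [Za]. Induction over the states reachable from a given state resembles an argument of Herlihy and Shavit [HS].

### Tools

We use three standard facts. As usual, $(-1)$-connected means nonempty.

- **Gluing.** For $j\ge0$, the union of two $j$-connected subcomplexes with $(j-1)$-connected intersection is $j$-connected. This follows from van Kampen, Mayer–Vietoris and Hurewicz.
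- **Cocompact actions.** A group acting on an $(n-1)$-connected simplicial complex with finite stabilizers and finitely many orbits of simplices has type $F_n$ [Ge, Theorem 7.3.1].
- **Gromov's criterion.** A simply connected cube complex whose vertex links are flag simplicial complexes is CAT(0). See [Le, Appendix B], which assumes no bound on dimension.

Theorem B uses only the first two, and Theorem A only the third.

## 2. Atlases

### 2.1 Addresses and rearrangements

Throughout, $a$ denotes an edge of $R$, $u$ a possibly empty word in such edges, and $\nu$ an interior vertex of $R$. Expanding an edge $e$ creates edges named $ea$ and vertices named $e\nu$. Thus the edges of expansions of $G$ are named by *addresses*: an edge of $G$ followed by a word $u$. Let $S(G)$ be the set of addresses. A finite subset of $S(G)$ is the edge set of an expansion exactly when every sufficiently long address has a unique prefix in it.

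Let $V(G)$ be the set of all vertices of all expansions of $G$. Write $I$ for this set when $G$ is a single edge from $0$ to $1$. Then $I^\circ=I\setminus\{0,1\}$ consists of the words $u\nu$. In general, $V(G)$ is obtained from $G$, or from any expansion of $G$, by replacing each edge with a copy of $I$.

We regard an address $e$ as the map $I\to V(G)$ that sends $0,1$ to the endpoints of $e$ and $u\nu$ to $eu\nu$. Distinct addresses give distinct maps. Likewise each word $u$ is a map $I\to I$, and concatenation is composition. Note that
$$I=\bigcup_a a(I),\qquad a(I^\circ)\subseteq I^\circ .$$

An isomorphism $\varphi\colon E\to E'$ between expansions of $G$ and $G'$ induces a bijection $f\colon V(G)\to V(G')$, defined by $f\circ e=\varphi(e)$ for the edges $e$ of $E$. We call such a bijection a *rearrangement*.

This agrees with the definition in [BF]. There $\varphi$ acts by the prefix changes $e\mapsto\varphi(e)$ on the limit space, a quotient of the space of infinite addresses. That space contains $V(G)$ as its set of gluing vertices. (Distinct vertices are not identified, because their distance at least doubles with each full expansion.) Our $f$ is the restriction of their homeomorphism. Nothing is lost by restricting: any two isomorphisms can be expanded to have the same domain, and $\varphi(e)$ can then be read off from $f(e\nu)=\varphi(e)\nu$.

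Write $fS(G)=\{f\circ e:e\in S(G)\}$, and $\triangle$ for symmetric difference.

**Lemma 1.** *A bijection $f\colon V(G)\to V(G')$ is a rearrangement if and only if $fS(G)\mathbin\triangle S(G')$ is finite.*

*Proof.* If $f$ is induced by $E\to E'$, then it takes the cofinite subset $S(E)$ of $S(G)$ onto the cofinite subset $S(E')$ of $S(G')$.

Conversely, choose a full expansion $E$ of $G$ so deep that $\varphi(e):=f\circ e$ is an address for each edge $e$ of $E$. The sets $\varphi(e)(I^\circ)$ are disjoint and cover all but finitely many points of $V(G')$. A point $e'\nu$ lies in $\varphi(e)(I^\circ)$ exactly when $\varphi(e)$ is a prefix of $e'$. So every long address has a unique prefix $\varphi(e)$, and the $\varphi(e)$ are the edges of an expansion $E'$. Since the bijection $f$ takes the endpoints of $e$ to those of $\varphi(e)$, the map $\varphi\colon E\to E'$ is an isomorphism. ∎

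In particular, rearrangements are closed under composition and inversion. Put $V=V(G_0)$ and $S=S(G_0)$. Then $\mathcal G$ is the group of permutations $g$ of $V$ for which $gS\mathbin\triangle S$ is finite.

### 2.2 Charts and atlases

A *chart* is a map $c\colon I\to V$ that is injective, except that $c(0)=c(1)$ is allowed. Its *children* are the charts $ca=c\circ a$, and its *descendants* are the charts $cu$. Different words $u$ give different descendants, as one sees by evaluating at $\nu$. Charts $c,d$ are *separated* if
$$c(I^\circ)\cap d(I)=\varnothing=c(I)\cap d(I^\circ).$$

**Definition.** An *atlas* is a set $U$ of charts such that:

- **(A1)** $U\mathbin\triangle S$ is finite.
- **(A2)** If $c\in U$ and $d$ is a child of $c$, then $d\in U$.
- **(A3)** If $c,d\in U$, then one is a descendant of the other, or they are separated.

For every rearrangement $f\colon V(G)\to V$, the set $fS(G)$ is an atlas. Here (A3) holds because two addresses, neither a prefix of the other, are distinct edges of a common expansion. The group $\mathcal G$ acts on atlases by composition. The intersection of two atlases is an atlas.

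A *root* of $U$ is a member that is not a child of a member. Let $G_U$ be the graph whose edges are the roots, with $c$ running from $c(0)$ to $c(1)$.

**Lemma 2.** *An atlas $U$ has finitely many roots, and their images cover $V$. The roots combine to give a rearrangement $f\colon V(G_U)\to V$ with $U=fS(G_U)$. In particular $G_U\in\Gamma$, and each member of $U$ equals $cu$ for a unique root $c$ and word $u$.*

*Proof.* A root lies in $U\setminus S$, or is an edge of $G_0$, or is a child of a member of $S\setminus U$. So there are finitely many roots.

A given point lies in $c(I^\circ)$ for only finitely many $c\in S$, hence for only finitely many $c\in U$. Applied to $d(\nu)$, this shows that each $d\in U$ has finitely many ancestors in $U$, and so descends from a root. Every point of $V$ is an endpoint of infinitely many addresses, hence of a member of $U$. So the images of the roots cover $V$.

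Distinct roots are separated, by (A2) and (A3). Therefore applying each root to its own copy of $I$ defines a bijection $f\colon V(G_U)\to V$. The set $fS(G_U)$ consists of the descendants of the roots, so it equals $U$. By Lemma 1, $f$ is a rearrangement. ∎

Thus an atlas is a forest of infinite $r$-ary trees. Its *rank* $\rho(U)$ is the number of its roots. Write $U+c$ and $U-c$ for adding and removing an element. For $c\in U$, the set $U-c$ is an atlas exactly when $c$ is a root. In that case the $r$ children of $c$ become roots in its place, so the rank goes up.

A *contraction* of $U$ is a chart $c\notin U$ such that $U+c$ is an atlas. Its children are roots of $U$, and $c$ is determined by the tuple $(ca)_a$. So $U$ has finitely many contractions. Two contractions are *disjoint* if they have no common child.

**Lemma 3.** *Let $U$ be an atlas and $N$ an integer.*

- *(a) Every atlas properly containing $U$ contains a contraction of $U$. Only finitely many atlases of rank at most $N$ are contained in $U$.*
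- *(b) Let $c\ne d$ be contractions of $U$. If they are disjoint, then $U+c+d$ is an atlas. Otherwise no atlas contains both.*
- *(c) The edges of any collapsible subgraph of $G_U$ are the children of a contraction of $U$.*
- *(d) The stabilizer of $U$ in $\mathcal G$ is finite. There are finitely many orbits of atlases of rank at most $N$.*

*Proof.* (a) If $U_1\subsetneq U_2$ are atlases, then some root of $U_2$ is missing from $U_1$, by (A2). Since $U_2\setminus U_1$ is finite, we can pass from $U_2$ to $U_1$ by deleting one root at a time. The last chart deleted is a contraction of $U_1$. Each step has finitely many choices and raises the rank, which gives the second claim.

(b) If $c,d$ are disjoint, the children of $d$ are roots of $U+c$ other than $c$. Hence $d(I)=\bigcup_a da(I)$ misses $c(I^\circ)$. By symmetry $c$ and $d$ are separated, so $U+c+d$ is an atlas. The second claim holds because a member of an atlas has at most one parent in it.

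(c) Replacing the subgraph by one edge $e$ gives a graph $H$ whose expansion at $e$ is $G_U$. Then $V(H)=V(G_U)$ and $S(H)=S(G_U)+e$. With $f$ as in Lemma 2, the atlas $fS(H)$ equals $U+(f\circ e)$.

(d) The stabilizer permutes the roots, and does so faithfully because their images cover $V$. If $G_U$ and $G_{U'}$ are both isomorphic to $G$, then $U=fS(G)$ and $U'=f'S(G)$ for some rearrangements $f,f'$. So $f'f^{-1}\in\mathcal G$ takes $U$ to $U'$. Finally, there are only finitely many graphs with at most $N$ edges. ∎

## 3. Finiteness properties

Assume the hypothesis of Theorem B′. By Lemmas 2 and 3(c), we can fix $N$ so that

$$\text{every atlas of rank}>N\text{ has more than }rn\text{ pairwise disjoint contractions.}\tag{1}$$

Let $L$ be the simplicial complex whose vertices are the atlases of rank at most $N$ and whose simplices are the chains under inclusion. By Lemma 3(a) and (d), $\mathcal G$ acts on $L$ with finite stabilizers and finitely many orbits of simplices. It suffices to show that $L$ is $(n-1)$-connected.

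For an atlas $U$ of any rank, let $L(U)$ be the subcomplex of $L$ spanned by the vertices that contain $U$. For a set $C$ of contractions of $U$, put
$$L(U,C)=\bigcup_{c\in C}L(U+c).$$
For $c\in C$, let $C/c$ be the set of members of $C$ disjoint from $c$. By Lemma 3(b), these are contractions of $U+c$. Moreover, for $d\in C-c$, the intersection $L(U+d)\cap L(U+c)$ is $L(U+c+d)$ if $d\in C/c$, and is empty otherwise. This gives the deletion–contraction identities
$$
\begin{aligned}
L(U,C-c)\cup L(U+c)&=L(U,C),\\
L(U,C-c)\cap L(U+c)&=L(U+c,\,C/c).
\end{aligned}\tag{2}
$$

**Proposition 4.** *The following hold for every atlas $U$.*

- *(i) Let $0\le k\le n$. Let $M\subseteq C$ be nonempty sets of contractions of $U$, with the members of $M$ pairwise disjoint. If $M=C$ or $|M|>rk$, then $L(U,C)$ is $(k-1)$-connected.*
- *(ii) $L(U)$ is $(n-1)$-connected.*

*Proof.* By strong induction on $\rho(U)$, we may assume both statements for every atlas $U+c$.

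We prove (i) by induction on $|C|$. If $k=0$ or $|C|=1$, it follows from (ii) for $U+c$. Otherwise choose $c\in C$, outside $M$ if possible.

- If $M=C$, then $C-c=C/c$ is nonempty and its members are pairwise disjoint.
- If $M\ne C$, then $C-c$ still contains $M$. Each of the $r$ children of $c$ is a child of at most one member of $M$. So $C/c$ contains more than $r(k-1)\ge0$ members of $M$.

In both cases, induction shows that $L(U,C-c)$ is $(k-1)$-connected and $L(U+c,C/c)$ is $(k-2)$-connected. Also $L(U+c)$ is $(k-1)$-connected. By (2) and gluing, $L(U,C)$ is $(k-1)$-connected.

Now we prove (ii). If $\rho(U)\le N$, then $L(U)$ is a cone with apex $U$. If $\rho(U)>N$, then the least member of any chain in $L(U)$ properly contains $U$, and so contains a contraction of $U$ by Lemma 3(a). Hence $L(U)=L(U,C)$, where $C$ is the set of all contractions of $U$. By (1), statement (i) applies with $k=n$. ∎

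**Proof of Theorem B′.** Every nonempty finite subcomplex of $L$ lies in $L(U)$, where $U$ is the intersection of its vertices. By Proposition 4, $L$ is therefore nonempty and $(n-1)$-connected. So $\mathcal G$ has type $F_n$. ∎

**Proof of Theorem B.** Each graph in $\Gamma$ has an expansion isomorphic to a full expansion of $G_0$, and expanding never lowers a degree. So degrees are bounded throughout $\Gamma$. Collapsible subgraphs are connected and have $r$ edges. Hence there is a constant $b$ such that each of them shares an edge with at most $b$ of them, itself included.

By greedy choice, a graph in $\Gamma$ with more than $brn$ collapsible subgraphs has more than $rn$ pairwise edge-disjoint ones. So Theorem B′ applies for every $n$. ∎

## 4. The cube complex

This section uses only §2.

**Proof of Theorem A.** View each set of charts as a vertex of the cube $[0,1]^{\{\text{charts}\}}$. Let $K$ be the cube complex formed by the finite-dimensional faces all of whose vertices are atlases. The neighbours of $U$ arise by deleting a root or adding a contraction, so $K$ is locally finite. The group $\mathcal G$ acts by cubical automorphisms, and the action is proper by Lemma 3(d). We check Gromov's criterion.

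*Links are flag.* A finite set $T$ of charts spans a cube at $U$ exactly when $U\mathbin\triangle T'$ is an atlas for every $T'\subseteq T$. Each such set satisfies (A1). If $U\mathbin\triangle T'$ violates (A2) or (A3) at a pair $c,d$, then so does $U\mathbin\triangle(T'\cap\{c,d\})$. So $T$ spans a cube as soon as its subsets of size at most two do.

*$K$ is contractible.* It suffices to show that every nonempty finite subcomplex $Z$ is null-homotopic in $K$. Call a chart *variable* if it belongs to some but not all vertices of $Z$. There are finitely many variable charts by (A1), and we induct on their number. If there are none, $Z$ is a point.

Otherwise choose a variable chart $c$ with no variable parent. Then $c$ is a root of every vertex $U$ of $Z$ that contains it. Indeed, a parent in $U$ would belong to all vertices of $Z$, and then so would $c$, by (A2). Hence $U-c$ is an atlas for each such $U$. Sliding the $c$-coordinate to $0$ is therefore a homotopy inside $K$. It carries $Z$ onto a finite subcomplex with fewer variable charts. ∎

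The complex $K$ is the one constructed in [BF]. Their vertices are rearrangements $f$ from $G_0$ to a graph $G$, taken up to isomorphisms of $G$. By Lemma 2, $[f]\mapsto f^{-1}S(G)$ is a bijection onto the set of atlases. Their cubes come from expanding the subsets of a set of edges, that is, from deleting the subsets of a set of roots. These are exactly the cubes of $K$, each seen from its largest vertex.

## 5. The Vicsek groups

For completeness we include the application in [BF], with their counting argument. Fix $q\ge3$. The base graph is a star with $q$ outgoing edges. The graph $R$ is such a star, with one tip marked $1$, together with an edge from a new vertex $0$ to another tip.

**Corollary.** *These rearrangement groups have type $F_\infty$.*

*Proof.* Every $G\in\Gamma$ is a tree in which each vertex is a source of degree $q$ or a sink of degree at most two. This is because $G_0$ has this property, and a graph has it if and only if any given expansion does. In particular, branching is finite.

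Suppose $G$ has $s\ge2$ sources, and hence $qs$ edges. The sources are the vertices of a tree whose edges are the sinks of degree two. At least $s/2$ of them have degree one or two in that tree. For each such source, its star together with the other edge at an adjacent sink of degree two is a collapsible subgraph. These subgraphs are distinct, so Theorem B applies. ∎
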